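\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[boxsize=1.2ex,centertableaux]{ytableau}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\SP}{\#\mathrm P}

\title{Tableaux of truncated shapes: a determinant for staircases and hardness in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the standard Young tableaux of a shifted staircase truncated by a staircase of any size. The answer is a coefficient of an explicit determinant, and it extends Panova's formula for truncation by one box. A companion sum over roots of unity covers all shifted strips and gives their growth rates. We then show that counting the standard tableaux of a rectangle, or of a shifted staircase, truncated by an arbitrary partition is $\SP$-complete. Hence there is no efficiently computable determinantal formula for all truncated shapes unless $\mathrm{FP}=\SP$. The proofs use Schur $P$-functions at roots of unity and polytope volumes modulo primes.
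\end{abstract}
\maketitle

\section{Introduction}

Standard Young tableaux of straight and shifted shapes are counted by hook-length products, and those of skew shapes by a determinant. Much less is known about truncated shapes, in which boxes are deleted from the north-east corner. Panova \cite{Pan} found product formulas for three such families. Her first theorem concerns the shifted staircase $\delta_n=(n,n-1,\dots,1)$ without its corner box, which has
$$g_{\delta_n\setminus\delta_1}=g_{\delta_n}\frac{C_nC_{n-2}}{2C_{2n-3}}$$
standard tableaux, where $C_m$ is the Catalan number. She saw no product formula for $\delta_n\setminus\delta_k$ in general, and raised the possibility of determinantal formulas for other truncated shapes.

In this paper we give a determinantal formula for every $\delta_n\setminus\delta_k$, and we show that general truncations have no such formula unless $\mathrm{FP}=\SP$. Typical shapes in Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are, respectively,
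$$\ydiagram{4,1+4,2+4,3+4,4+3,5+2,6+1}\;,\qquad\ydiagram{5,1+5,2+5,3+5,4+3,5+1}\;,\qquad\ydiagram{4,5,5,6,6,7}\;.$$
We set $1/m!=0$ for $m<0$.

\begin{theorem}\label{thm1}
Let $0\le k\le n-2$. Put $w=n-k$ and $N=\binom{n+1}2-\binom{k+1}2$, and write $k+1=2d+s$ with $s\in\{0,1\}$. The number of shifted standard tableaux of shape $\delta_n\setminus\delta_k$ is
$$g_{\delta_n\setminus\delta_k}=\frac{(-1)^{(w-1)d}\,N!}{2^{N-n}}\;[z^d]\det\left[\sum_{l\ge0}\frac{z^l}{(2wl+2j-i-1+s)!}\right]_{i,j=1}^w .$$
In particular, it can be computed in time polynomial in $n$.
\end{theorem}

The second result allows any lower boundary. For a strict partition $\nu\subseteq\delta_{w-1}$, let $(w^r,\nu)$ be the shifted diagram with $r$ rows of length $w$ followed by the rows of $\nu$. For $r\ge1$ this is $(w+r-1,\dots,w,\nu)\setminus\delta_{r-1}$. Thus $\delta_n\setminus\delta_k=(w^{k+1},\delta_{w-1})$, while $\nu=\emptyset$ gives the shifted strip of width $w$. Let $\nu^c$ be the strict partition whose parts are the elements of $\{1,\dots,w-1\}$ missing from $\nu$. Put
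$$\xi_j=\exp\frac{\pi\mathrm i(2j-w-1)}{2w},\qquad Y=\{(\pm\xi_1,\dots,\pm\xi_w)\}.$$
The polynomials $\tP_\nu$ are explicit Pfaffians, recalled in Section \ref{sec:back}, and $\tP_\emptyset=1$.

\begin{theorem}\label{thm2}
Let $w\ge2$ and $r\ge0$, let $\nu\subseteq\delta_{w-1}$ be strict, and put $N=rw+|\nu|$. Then
$$g_{(w^r,\nu)}=2^{r-1-N}\sum_{y\in Y}\frac{(y_1\cdots y_w)^r\,(y_1+\dots+y_w)^N\,\tP_{\nu^c}(y)}{\prod_{i<j}(y_i+y_j)}.$$
\end{theorem}

\begin{corollary}\label{cor1}
Fix $w$ and $\nu$. The sequence $r\mapsto g_{(w^r,\nu)}$ is a linear combination of the $r$-th powers of the numbers $2^{1-w}y_1\cdots y_w(y_1+\dots+y_w)^w$, $y\in Y$, and
$$\lim_{r\to\infty}g_{(w^r,\nu)}^{1/r}=2\left(2\sin\frac\pi{2w}\right)^{-w}.$$
Moreover, as $k\to\infty$ with $n-k=w$ and $N$ as in Theorem \ref{thm1},
$$g_{\delta_n\setminus\delta_k}\sim\frac{2^{k+1}w}{\prod_{j=1}^{w-1}\left(2\cos\frac{\pi j}{2w}\right)^{w-j}}\left(2\sin\frac\pi{2w}\right)^{-N}.$$
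\end{corollary}

The natural goal after Theorem \ref{thm1} is a formula of the same kind for every truncating partition $\mu$. Consecutive parts of a staircase differ by $1$. Allowing the difference $0$ as well already makes the problem intractable.

\begin{theorem}\label{thm3}
Each of the following problems is $\SP$-complete, with the input in unary:
\begin{enumerate}
\item[(a)] count the standard tableaux of straight shape $n^m\setminus\mu$;
\item[(b)] count the standard tableaux of shifted shape $\delta_n\setminus\mu$.
\end{enumerate}
Both remain $\SP$-complete when $\mu_i-\mu_{i+1}\in\{0,1\}$ for all $i$.
\end{theorem}

Thus, unless $\mathrm{FP}=\SP$, these numbers are not given by any product, determinant or Pfaffian of polynomial size with entries computable in polynomial time.

\begin{corollary}\label{cor2}
Counting the linear extensions of a planar distributive lattice is $\SP$-complete.
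\end{corollary}

For Theorems \ref{thm1} and \ref{thm2} we specialize the Pieri rule for Schur $P$-functions so that it describes adding a box inside a strip. For Theorem \ref{thm3} we compute a polytope volume modulo a prime. The residue is a coefficient of $\prod_{i\ne j}(1-x_i/x_j)$, and such coefficients determine permanents.

Adin, King and Roichman \cite{AKR} found product formulas for truncation by a square, and by a square minus a box. These include the cases $k=1,2$ of Theorem \ref{thm1}; see \cite{AR} for further special shapes. For shifted strips, Sun \cite{Sun} proved recurrences for three rows and for widths $4$ and $5$. Recurrences with constant coefficients were constructed for every width in \cite{VL}, and for more general periodic shapes by Chan \cite{Chan}. Dal Zovo \cite{DZ} recently identified these tableaux with walks of the open exclusion process.

The algebra behind Theorem \ref{thm2} belongs to the quantum cohomology of the Lagrangian Grassmannian. Lemma \ref{lem:pieri} is a form of the quantum Pieri rule of Kresch and Tamvakis \cite{KT}. The set $Y$ and sums of this type occur in Cheong's Vafa--Intriligator formulas \cite{Cheong}, and the largest eigenvalue is studied in \cite{CH}. Our contribution in this part is the application to truncated shapes and the determinant, and we give direct proofs.

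Brightwell and Winkler \cite{BW} proved that counting linear extensions is $\SP$-complete, and we borrow their strategy of working modulo many primes. Dittmer and Pak \cite{DP} proved the same for posets of dimension two. Corollary \ref{cor2} strengthens their theorem. To our knowledge it is new even for posets with a planar Hasse diagram.

\section{Background and definitions}\label{sec:back}

The box in row $i$ and column $j$ is written $(i,j)$, and its \textbf{content} is $j-i$. Row $i$ of the \textbf{truncated shape} $\lambda\setminus\mu$ has $\lambda_i-\mu_i$ boxes. It begins in column $1$ in the straight case and in column $i$ in the shifted case. A \textbf{standard tableau} of a diagram $D$ is a bijective filling with $1,\dots,|D|$ that increases along rows and down columns. Their number is $f_D$ for straight $D$ and $g_D$ for shifted $D$. The hook-length formulas give
\begin{equation}\label{hook}
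g_{\delta_m}=\frac{\binom{m+1}2!}{\prod_{0\le i<j\le m}(i+j)},\qquad f_{\delta_m}=2^{\binom m2}g_{\delta_m}.
\end{equation}
The \textbf{order polytope} of $D$ consists of the increasing fillings with real numbers in $[0,1]$. Its volume $V(D)$ is the number of standard tableaux divided by $|D|!$.

Let $e_i$ be the elementary symmetric polynomials in $x_1,\dots,x_w$, and let $\Delta(x)=\prod_{i<j}(x_j-x_i)$. Expanding $\Delta=\det[x_j^{i-1}]$ gives, for $m_1+\dots+m_w=N+\binom w2$,
\begin{equation}\label{frob}
[x^m]\,\Delta(x)e_1^N=N!\det\left[\frac1{(m_j-i+1)!}\right]_{i,j=1}^w=\frac{N!\,\Delta(m)}{\prod_jm_j!}.
\end{equation}
For $m=(0,2,\dots,2w-2)$ this is $f_{\delta_{w-1}}$, by the Frobenius formula.

We need the following facts about \textbf{Schur $P$- and $Q$-functions} \cite[III.8]{Mac}. They lie in the algebra $\Gamma$ freely generated over $\mathbb Q$ by the odd power sums $p_j$. Define $q_i\in\Gamma$ by $\sum q_iu^i=\exp\left(2\sum_{j\text{ odd}}p_ju^j/j\right)$. For $a>b\ge0$ put
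$$Q_{(a,b)}=-Q_{(b,a)}=q_aq_b+2\sum_{i=1}^b(-1)^iq_{a+i}q_{b-i}.$$
For a strict partition $\nu$ with $l(\nu)$ parts, append a zero part if $l(\nu)$ is odd. Then $Q_\nu=\Pf[Q_{(\nu_i,\nu_j)}]$ and $P_\nu=2^{-l(\nu)}Q_\nu$. The Pieri rule states that
\begin{equation}\label{pieri}
\tfrac12q_1P_\nu=\sum_{\nu^+}P_{\nu^+},
\end{equation}
where $\nu^+$ runs over the strict partitions obtained by adding a box to $\nu$. Replacing each $q_i$ by $e_i$ in the definitions of $Q_\nu$ and $P_\nu$ gives the polynomials $\tQ_\nu$ and $\tP_\nu$ of Pragacz and Ratajski \cite{PR}. They are symmetric in $x_1,\dots,x_w$ and homogeneous of degree $|\nu|$.

We also use \textbf{de Bruijn's formula} \cite{dB}: for even $n$,
\begin{equation}\label{debruijn}
\int_{0<z_1<\dots<z_n<1}\det[\phi_i(z_j)]\,dz=\Pf\left[\iint_{0<z<z'<1}\big(\phi_i(z)\phi_j(z')-\phi_j(z)\phi_i(z')\big)\,dz\,dz'\right]_{i,j=1}^n.
\end{equation}

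Finally, $\SP$-hardness refers to polynomial-time Turing reductions, and $\mathrm{FP}$ is the class of functions computable in polynomial time. Counting the perfect matchings of a bipartite graph is $\SP$-complete by Valiant's theorem \cite{Val}.

\section{Schur $P$-functions at roots of unity}

Fix $w\ge2$. The numbers $\xi_j^2$ are the $w$ distinct $w$-th roots of $(-1)^{w-1}$, and $\xi_1\cdots\xi_w=1$. Hence every $y\in Y$ satisfies
\begin{equation}\label{roots}
\prod_j(1-y_j^2u^2)=1+(-1)^wu^{2w},\qquad e_w(y)=\pm1.
\end{equation}

The diagrams $(w^r,\nu)$ with $\nu\subseteq\delta_{w-1}$ strict are the finite order ideals of the strip $\{(i,j):i\ge1,\ 0\le j-i<w\}$. For $y\in Y$ define
$$v_y(w^r,\nu)=\left(\frac{e_w(y)}2\right)^r\tP_\nu(y).$$

\begin{lemma}\label{lem:pieri}
For every such ideal $E$ and every $y\in Y$,
$$\tfrac12e_1(y)\,v_y(E)=\sum_{E^+}v_y(E^+),$$
where $E^+$ runs over the ideals obtained by adding one box to $E$.
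\end{lemma}

\begin{proof}
Let $A(u)=\prod_j(1+y_ju)\cdot(1+(-1)^wu^{2w})^{-1/2}$. By \eqref{roots} we have $A(u)A(-u)=1$, so $\log A$ is odd. There is therefore a homomorphism $\Gamma\to\mathbb C$ taking $\sum q_iu^i$ to $A(u)$. It takes $q_i$ to $e_i(y)$ for $i<2w$, and hence takes $P_\nu$ to $\tP_\nu(y)$ whenever $\nu_1\le w$. Applying it to \eqref{pieri} gives
$$\tfrac12e_1(y)\tP_\nu(y)=\sum_{\nu^+}\tP_{\nu^+}(y)\qquad(\nu\subseteq\delta_{w-1}).$$
The partitions $\nu^+$ correspond to the boxes that can be added to $(w^r,\nu)$. If $\nu^+=(w,\rho)$, the new ideal is $(w^{r+1},\rho)$. It remains to check the factorization $\tQ_{(w,\rho)}=e_w\tQ_\rho$ of \cite{PR}, which gives $\tP_{(w,\rho)}=\frac12e_w\tP_\rho$.

Since $e_i=0$ for $i>w$, we have $\tQ_{(w,b)}=e_we_b$. If $l(\rho)$ is odd, compare the expansion of $\tQ_{(w,\rho)}$ along its first row with the expansion of $\tQ_\rho$ along its last column. If $l(\rho)$ is even, the Pfaffian has indices $(w,\rho,0)$. Add $e_w$ times the last row and column to the first row and column. The only nonzero entry left in the first row is the final $e_w$, and the factorization follows.
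\end{proof}

To isolate a single ideal we apply, to functions $F$ on $Y$, the functional
$$L_r(F)=2^{-w}\sum_{y\in Y}\frac{e_w(y)^rF(y)}{\prod_{i<j}(y_i+y_j)}.$$
It depends only on the parity of $r$.

\begin{lemma}\label{lem:L}
Let $F$ be a symmetric polynomial, and let $s\in\{0,1\}$ have the parity of $r$. For $l\in\mathbb Z_{\ge0}^w$ put $m_j(l)=2wl_j+2(j-1)+s$. Then
$$L_r(F)=\sum_l(-1)^{(w-1)|l|}\,[x^{m(l)}]\,\Delta(x)F(x).$$
In particular, $L_r(F)=0$ if $\deg F<\binom w2$.
\end{lemma}

\begin{proof}
On $Y$ we have $\prod_{i<j}(y_i+y_j)^{-1}=\Delta(y)/\Delta(\xi^2)$, where $\xi^2=(\xi_1^2,\dots,\xi_w^2)$. Write $\Delta F=\sum c(m)x^m$. Averaging over the signs keeps the monomials in which every $m_j$ has parity $s$. Since $c$ is antisymmetric,
$$L_r(F)=\frac1{\Delta(\xi^2)}\sum_{\{m_1,\dots,m_w\}}c(m)\det[\xi_i^{m_j}],$$
summed over the $w$-element sets of nonnegative integers of parity $s$, each listed in any one order.

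As $\xi_i^{2w}=(-1)^{w-1}$ for all $i$, the determinant vanishes unless the $m_j$ are distinct modulo $2w$. In that case the set can be listed as $m(l)$ for a unique $l$, and the determinant is $(-1)^{(w-1)|l|}\Delta(\xi^2)$. The last assertion holds because $|m(l)|\ge2\binom w2$.
\end{proof}

\section{Standard tableaux of shifted shapes truncated by a staircase}

We first count the tableaux of the skew diagrams $(w^r,\delta_{w-1})/\rho$.

\begin{prop}\label{prop:skew}
Let $\rho\subseteq\delta_{w-1}$ be strict, let $r\ge0$, and put $N=rw+\binom w2-|\rho|$. Then
$$g_{(w^r,\delta_{w-1})/\rho}=2^{r+w-1-N}L_r\big(e_1^N\tP_\rho\big).$$
\end{prop}

\begin{proof}
A standard tableau is a chain of ideals that grows one box at a time. Applying Lemma \ref{lem:pieri} $N$ times gives the following identity of functions on $Y$:
$$\left(\frac{e_1}2\right)^N\tP_\rho=\sum_{r',\nu}g_{(w^{r'},\nu)/\rho}\left(\frac{e_w}2\right)^{r'}\tP_\nu .$$
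The sum is over the ideals containing $\rho$ with $r'w+|\nu|=rw+\binom w2$. Apply $L_r$ to both sides. By Lemma \ref{lem:L}, $L_r(e_w^{r'}\tP_\nu)=L_{r+r'}(\tP_\nu)$ vanishes unless $\nu=\delta_{w-1}$, and this forces $r'=r$. Therefore
$$2^{-N}L_r\big(e_1^N\tP_\rho\big)=2^{-r}\kappa\,g_{(w^r,\delta_{w-1})/\rho},\qquad\kappa=L_0\big(\tP_{\delta_{w-1}}\big).$$
To find $\kappa$, take $r=0$ and $\rho=\emptyset$. Lemma \ref{lem:L} and \eqref{frob} give $L_0\big(e_1^{\binom w2}\big)=f_{\delta_{w-1}}$. By \eqref{hook}, $\kappa=2^{\binom{w-1}2-\binom w2}=2^{1-w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $r=k+1$ and $\rho=\emptyset$ in Proposition \ref{prop:skew}. This gives $g_{\delta_n\setminus\delta_k}=2^{n-N}L_{k+1}(e_1^N)$. In Lemma \ref{lem:L} only the terms with $|m(l)|=N+\binom w2$ contribute, and this condition says $|l|=d$. By \eqref{frob},
\begin{equation}\label{sumform}
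g_{\delta_n\setminus\delta_k}=\frac{(-1)^{(w-1)d}N!}{2^{N-n}}\sum_{|l|=d}\det\left[\frac1{(2wl_j+2j-i-1+s)!}\right]_{i,j=1}^w.
\end{equation}
The determinant is linear in each column, so this is the stated formula. To evaluate it, discard the powers of $z$ above $z^d$ in the entries. What remains is a determinant of polynomial size in one variable.
\end{proof}

By \eqref{frob}, each term of \eqref{sumform} is a product. For $k=1,2$ there are $w$ terms, and they form a Chu--Vandermonde sum, which accounts for the product formulas in \cite{Pan,AKR}. For example, $g_{\delta_4\setminus\delta_1}=(168-48+8)/2^5=4$.

\begin{proof}[Proof of Theorem \ref{thm2}]
The map $(i,j)\mapsto(r+w-j,\,r+w-i)$ preserves contents and reverses the order of the boxes. Let $n_c$ be the number of parts of $\nu$ greater than $c$. The boxes of content $c$ in $(w^r,\nu)$ lie in rows $1,\dots,r+n_c$, and they are sent to rows $w-c-n_c,\dots,r+w-1-c$. Since $\nu^c$ has $w-1-c-n_c$ parts greater than $c$, the image is $(w^r,\delta_{w-1})/\nu^c$. Now apply Proposition \ref{prop:skew} with $\rho=\nu^c$.
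\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The first assertion is immediate from Theorem \ref{thm2}. For the asymptotics, take $\nu=\delta_{w-1}$ and $r=k+1$. Suppose that $y\in Y$ maximizes $|e_1(y)|$. Then every $y_j$ makes an acute angle with $e_1(y)$, since otherwise changing its sign would increase the modulus. So, up to order, $y$ is one of the $2w$ rotations of $\xi$ by powers of $e^{\pi\mathrm i/w}$. The summand in Theorem \ref{thm2} is symmetric and homogeneous of degree $2rw$, so these $2w$ terms are equal. At $y=\xi$ we have
$$e_1(\xi)=\frac1{\sin\frac\pi{2w}},\qquad\prod_{i<j}(\xi_i+\xi_j)=\prod_{j=1}^{w-1}\left(2\cos\frac{\pi j}{2w}\right)^{w-j}.$$
All other terms are exponentially smaller, which proves the last assertion. The limit for general $\nu$ follows from the inclusions of ideals $(w^{r-w+1},\delta_{w-1})\subseteq(w^r,\nu)\subseteq(w^r,\delta_{w-1})$.
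\end{proof}

The nonzero characteristic roots are $3\pm2\sqrt2$ for $w=4$, and $2$ and $11\pm5\sqrt5$ for $w=5$. These agree with the recurrences in \cite{Sun}.

\section{A polytope volume modulo a prime}

We now turn to the truncations in Theorem \ref{thm3}. The first step expresses their volumes through determinants. We write $t_+^c$ for $t^c$ if $t>0$ and for $0$ otherwise.

\begin{lemma}\label{lem:paths}
(a) Let $D$ be the straight diagram with positive row lengths $a_1,\dots,a_r$, where $a_{i+1}-a_i\in\{0,1\}$. Then
$$V(D)=\int_{0<y_1<\dots<y_r<1}\det\left[\frac{y_i^{a_i-i+j-1}}{(a_i-i+j-1)!}\right]_{i,j=1}^rdy.$$
(b) Let $D$ be the shifted diagram with row lengths $b_1,\dots,b_n$, where $b_i-b_{i+1}\in\{0,1\}$. Suppose that $r<n$ and $b_i=n+1-i$ for $i\ge r$. Then
$$V(D)=\int_{0<y_1<\dots<y_r<1}\int_{0<z_1<\dots<z_n<1}\det[\phi_i(z_j)]_{i,j=1}^n\,dz\,dy,$$
where $\phi_i(z)=(y_i-z)_+^{b_i-2}/(b_i-2)!$ for $i\le r$, and $\phi_i(z)=(1-z)^{b_i-1}/(b_i-1)!$ for $i>r$.
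\end{lemma}

\begin{proof}
For a point of the order polytope, let $y_i$ be the last entry of row $i\le r$. In case (b), let $z_i$ be the first entry of row $i$. Both sequences increase. We fix them and compute the volume in the remaining coordinates.

Regard row $i$ as a particle on $\mathbb Z$. The entry of content $c$ is the time at which the particle jumps from site $c$ to site $c+1$, with two exceptions: at time $z_i$ it is created at site $1$, and at time $y_i$ it is removed. The starting and ending points, written as (site, time), are as follows.
\begin{itemize}
\item In (a), particle $i$ goes from $(1-i,0)$ to $(a_i-i,y_i)$.
\item In (b), it goes from $(1,z_i)$ to $(b_i-1,y_i)$ if $i\le r$, and to $(b_i,1)$ if $i>r$.
\end{itemize}
The column inequality for the last box of a row $i\le r$ follows from $y_{i-1}<y_i$. The other column inequalities say that particle $i$ enters a site only after particle $i-1$ has left it. Together they say that no two particles meet.

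The trajectories from $(c,t)$ to $(c',t')$ have volume $(t'-t)_+^{c'-c}/(c'-c)!$, and these volumes are the entries of the two matrices. Exchanging the tails of two trajectories at their first meeting preserves volume. Hence, as in \cite{KM,GV}, each determinant is the signed volume of the families that do not meet, summed over all assignments of starting points to ending points.

Only the identity assignment occurs. Indeed, the sites of the ending points weakly decrease with $i$, and their times weakly increase. Suppose that starting points $j<j'$ are joined to ending points $i>i'$, respectively. Then the first particle is present throughout the life of the second and stays strictly to its right. It therefore passes the site of ending point $i'$, and cannot finish at ending point $i$.
\end{proof}

For $\alpha\in\mathbb Z^h$ define
\begin{equation}\label{Z}
Z(\alpha)=[x^\alpha]\prod_{i\ne j}\left(1-\frac{x_i}{x_j}\right)=\sum_{\substack{\sigma,\tau\in S_h\\ \tau(i)-\sigma(i)=\alpha_i\text{ for all }i}}\sgn(\sigma)\sgn(\tau).
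\end{equation}
The second expression comes from writing the product as $\Delta(x)\Delta(x^{-1})$. The function $Z$ is symmetric in the $\alpha_i$, and $|Z(\alpha)|\le h!$. A rational number is called \textbf{$p$-integral} if its denominator is prime to $p$. All congruences below are between such numbers.

\begin{lemma}\label{lem:residue}
Let $\alpha\in\mathbb Z^h$ have sum zero and satisfy $|\alpha_i|<h$. Let $p>4h$ be prime, and put
$$r=2h,\qquad\beta=\frac{p-r-1}2,\qquad c_{ij}=\beta+\alpha_{\lceil i/2\rceil}+j\quad(1\le i,j\le r).$$
Let $\gamma$ be $p$-integral, and let $W$ be a polynomial with $p$-integral coefficients such that
$$W(x_1,\dots,x_r)=\gamma\det\left[\frac{x_i^{c_{ij}-1}}{(c_{ij}-1)!}\right]+(\text{terms of degree less than }hp-r).$$
Then
$$p^h\int_{0<x_1<\dots<x_r<1}W\,dx\equiv(-1)^{h\beta+\binom h2}\,\frac{2^h\gamma}{h!}\,Z(\alpha)\pmod p.$$
\end{lemma}

\begin{proof}
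We have $1\le c_{ij}\le p-1$, and the determinant is homogeneous of degree $hp-r$. For positive integers $c_i$ with partial sums $s_i=c_1+\dots+c_i$,
$$\int_{0<x_1<\dots<x_r<1}\prod_ix_i^{c_i-1}\,dx=\frac1{s_1s_2\cdots s_r}.$$
For a monomial of $W$, the $s_i$ are distinct and at most $hp<p^2$. So $p^h/(s_1\cdots s_r)$ is $p$-integral. It is divisible by $p$ unless all of $p,2p,\dots,hp$ occur among the $s_i$. In particular, the terms of lower degree contribute nothing.

Consider the term of the determinant indexed by $\pi\in S_r$, so that $c_i=c_{i,\pi(i)}$. Every $c_i$ is less than $p$, so at least two steps are needed to pass from one multiple of $p$ to the next. There are $2h$ steps in all. Hence the term contributes only if $c_{2i-1}+c_{2i}=p$ for every $i$, that is,
\begin{equation}\label{pairs}
\pi(2i-1)+\pi(2i)=r+1-2\alpha_i .
\end{equation}
In that case put $c=c_{2i-1}$. Then $s_{2i-1}\equiv c$ and $s_{2i}=ip$, so by Wilson's theorem
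$$\frac p{(c_{2i-1}-1)!\,(c_{2i}-1)!\,s_{2i-1}s_{2i}}\equiv\frac1{i\,c!\,(p-1-c)!}\equiv\frac{(-1)^{c+1}}i.$$
Since $\sum\alpha_i=0$, the contribution of $\pi$ is
$$\frac\gamma{h!}\,\sgn(\pi)\,(-1)^{h\beta+h+\sum_i\pi(2i-1)}.$$

By \eqref{pairs}, $\pi(2i-1)$ and $\pi(2i)$ have opposite parities, so exchanging them does not change the contribution. At the cost of a factor $2^h$ we may thus assume that every $\pi(2i-1)$ is odd. Write $\pi(2i-1)=2\sigma(i)-1$ and $\pi(2i)=2(h+1-\tau(i))$ with $\sigma,\tau\in S_h$. Then \eqref{pairs} becomes $\tau(i)-\sigma(i)=\alpha_i$, and $\sgn(\pi)=(-1)^{\binom h2}\sgn(\sigma)\sgn(\tau)$. Summing over $\sigma$ and $\tau$ gives the result by \eqref{Z}.
\end{proof}

Call $\alpha\in\mathbb Z^h$ \textbf{admissible} if its sum is zero and $\alpha_i-\alpha_{i+1}\in\{0,1\}$ for all $i<h$. This implies $|\alpha_i|<h$. In the next two propositions $\alpha$ is admissible, $r=2h$ and $\beta=(p-r-1)/2$.

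\begin{prop}\label{prop:rect}
Let $p>4h$ be prime. Let $D$ be the straight diagram with row lengths $a_i=\beta+\alpha_{\lceil i/2\rceil}+i$ for $1\le i\le r$. Then $D=n^r\setminus\mu$, where $n=a_r$ and $\mu_i-\mu_{i+1}\in\{0,1\}$, and
$$f_D\equiv(-1)^{h(\beta+1)+\binom h2}\,2^hZ(\alpha)\pmod p.$$
\end{prop}

\begin{proof}
We have $a_{i+1}-a_i\in\{0,1\}$, which gives the first claim with $\mu_i=n-a_i$. Also $|D|=hp$. By Lemma \ref{lem:paths}(a), Lemma \ref{lem:residue} applies to $V(D)$ with $\gamma=1$. Finally, $f_D=(hp)!\,V(D)$, and $(hp)!/p^h\equiv(-1)^hh!$ by Wilson's theorem.
\end{proof}

\begin{prop}\label{prop:shift}
Let $p>8h$ be a prime with $p\equiv3-5r-2\alpha_h\pmod8$, and put $n=(p+5r+2\alpha_h-3)/4$. Let $D$ be the shifted diagram with row lengths
$$b_i=n-r+1+\alpha_{\lceil i/2\rceil}-\alpha_h\quad(i\le r),\qquad b_i=n+1-i\quad(r<i\le n).$$
Then $D=\delta_n\setminus\mu$ with $\mu_i-\mu_{i+1}\in\{0,1\}$, and
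$$p^h\,\frac{g_D}{|D|!}\equiv(-1)^{h(\beta+1)+\binom h2}\,\frac{8^h\,Z(\alpha)}{h!\prod_{0\le i<j\le n-2r}(i+j)}\pmod p.$$
The denominator on the right is prime to $p$.
\end{prop}

\begin{proof}
The hypotheses imply that $n$ is even, $n\ge2r$, $2b_1<p$ and $\beta=2n-3r+1-\alpha_h$. We have $b_i-b_{i+1}\in\{0,1\}$ and $b_r=n+1-r$. This gives the first claim with $\mu_i=n+1-i-b_i$. The last claim holds because $2(n-2r)<2b_1<p$.

Apply \eqref{debruijn} to the inner integral in Lemma \ref{lem:paths}(b), and substitute $x_i=1-y_i$ and $u=1-z$. We obtain
$$V(D)=\int_{0<x_r<\dots<x_1<1}\Pf[A_{ij}]\,dx,\qquad A_{ij}=2\int_0^1\Psi_i'(u)\Psi_j(u)\,du-\Psi_i(1)\Psi_j(1),$$
where $\Psi_i(u)=(u-x_i)_+^{b_i-1}/(b_i-1)!$ for $i\le r$, and $\Psi_i(u)=u^{b_i}/b_i!$ for $i>r$. On the region of integration each $A_{ij}$ is a polynomial in $x$. Its coefficients are $p$-integral, because their denominators are products of integers not exceeding $2b_1$. There are three kinds of entries.
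\begin{itemize}
\item If $i<j\le r$, then $A_{ij}$ has degree at most $(b_i-1)+(b_j-1)$.
\item If $i\le r<j$, then $A_{ij}$ is a polynomial in $x_i$ with leading term
$$2\int_{x_i}^0\frac{(u-x_i)^{b_i-2}\,u^{b_j}}{(b_i-2)!\,b_j!}\,du=\frac{2(-1)^{b_i-1}x_i^{b_i+b_j-1}}{(b_i+b_j-1)!}.$$
\item If $r<i<j$, then $A_{ij}=\dfrac1{b_i!\,b_j!}\cdot\dfrac{b_i-b_j}{b_i+b_j}$ is constant.
\end{itemize}

Expand the Pfaffian as a sum over perfect matchings of $\{1,\dots,n\}$. For a given matching, let $J$ be the set of indices greater than $r$ that are matched with indices at most $r$. The corresponding term has degree at most $\sum_{i\le r}(b_i-1)+\sum_{j\in J}b_j$. Now $|J|\le r$ and $b_{r+1}>\dots>b_n>0$. So this bound is largest exactly when $J=\{r+1,\dots,2r\}$, and it then equals $hp-r$. The terms with this $J$ add up to
$$(-1)^{\binom r2}\det[A_{i,r+j}]_{i,j=1}^r\cdot\Pf[A_{ij}]_{i,j>2r}.$$
By Schur's Pfaffian identity $\Pf\big[\frac{b_i-b_j}{b_i+b_j}\big]=\prod_{i<j}\frac{b_i-b_j}{b_i+b_j}$, the last factor is $\prod_{0\le i<j\le n-2r}(i+j)^{-1}$. Also $(-1)^{\binom r2}=(-1)^h$, and $\prod_{i\le r}(-1)^{b_i-1}=1$ because $b_{2i-1}=b_{2i}$.

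Reverse the order of both the rows and the columns of the determinant, and rename the variables so that they increase. The leading exponent in position $(i,j)$ is then $c_{ij}-1$, where
$$c_{ij}=b_{r+1-i}+n-2r+j=\beta+\alpha_{h+1-\lceil i/2\rceil}+j.$$
Thus $\Pf[A_{ij}]$ satisfies the hypotheses of Lemma \ref{lem:residue} for the reversal of $\alpha$, with
$$\gamma=(-1)^h4^h\prod_{0\le i<j\le n-2r}(i+j)^{-1}.$$
The congruence follows because $Z$ is symmetric.
\end{proof}

\section{Truncation by arbitrary shapes}

It remains to show that $Z$ is hard to compute, even at admissible vectors. We pad a fixed list with zeros and study the dependence on their number.

\begin{lemma}\label{lem:poly}
Let $u_1,\dots,u_M$ be nonzero integers, and put $U=\sum|u_i|$. For $h\ge U$ let $\alpha^{(h)}=(u_1,\dots,u_M,0,\dots,0)\in\mathbb Z^h$. Then
$$\frac{Z(\alpha^{(h)})}{(h-M)!}=\sum_{\pi\in S_M}\sgn(\pi)R_\pi(h),$$
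where each $R_\pi$ is a polynomial with the following properties.
\begin{enumerate}
\item[(i)] $R_\pi=0$ unless the $u_i$ sum to zero on every cycle of $\pi$.
\item[(ii)] The degree of $R_\pi$ is at most the number of cycles of $\pi$.
\item[(iii)] If every cycle has sum zero and length $2$ or $3$, then $R_\pi$ is monic of degree equal to the number of cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{Z}, the permutation $\pi=\sigma^{-1}\tau$ fixes every $i>M$ and has sign $\sgn(\sigma)\sgn(\tau)$. The formula therefore holds with $R_\pi(h)$ equal to the number of injections $\sigma:\{1,\dots,M\}\to\{1,\dots,h\}$ such that
$$\sigma(\pi(i))=\sigma(i)+u_i\quad\text{for all }i\le M.$$
Summing these equations around a cycle proves (i).

Impose injectivity by inclusion--exclusion over the sets $E$ of additional equations $\sigma(i)=\sigma(j)$, $i\ne j$. For each $E$ we obtain a system of difference equations, whose graph has at most as many components as $\pi$ has cycles. If the system is consistent, it determines $\sigma$ up to translation on each component. If the values on a component have diameter $\ell$, then $\ell\le U$ and there are $h-\ell$ possible translations. So the number of solutions is either zero or a monic polynomial in $h$, of degree equal to the number of components. This proves polynomiality and (ii).

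In case (iii), the system with $E=\emptyset$ is consistent. Its solutions are injective on each cycle, because the $u_i$ are nonzero. Every consistent system with $E\ne\emptyset$ therefore joins two cycles and contributes only in lower degree.
\end{proof}

\begin{prop}\label{prop:hard}
Computing $Z(\alpha)$ for admissible $\alpha$ is $\SP$-hard.
\end{prop}

\begin{proof}
Let $G$ be a simple bipartite graph with $m$ edges and no isolated vertices, whose two vertex classes are each labelled $1,\dots,q$. We recover its number $\mathrm{pm}(G)$ of perfect matchings from values of $Z$.

The first step is an encoding by zero-sum triples, in the style of \cite{GJ}. Form the following list of $3m$ vectors:
\begin{itemize}
\item for each edge $ab$, the vector $(-4,0,-a,-b)$;
\item for each left vertex $a$, one copy of $(1,0,a,0)$ and $\deg a-1$ copies of $(1,1,a,0)$;
\item for each right vertex $b$, one copy of $(3,0,0,b)$ and $\deg b-1$ copies of $(3,-1,0,b)$.
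\end{itemize}
Their sum is zero. The first coordinates show that no one or two of them sum to zero. A triple sums to zero exactly when it consists of an edge $ab$, a copy of $a$ and a copy of $b$, where the second coordinates of the two copies are both zero or both nonzero. In a partition of the list into such triples, the edges of the first kind form a perfect matching. Conversely, given a perfect matching, the remaining copies of each vertex can be assigned to its other edges in any order. So the number of partitions of the positions of the list into zero-sum triples is
$$T=\mathrm{pm}(G)\prod_{x\in G}(\deg x-1)!,$$
where the product is over all vertices.

Replace each vector $(t_0,t_1,t_2,t_3)$ by the integer $\sum t_i(13q)^i$. A sum of at most three vectors is zero if and only if the sum of their integers is zero. Call the resulting list $v$. Let $K$ be the largest absolute value in $v$, and let $n_t$ be the multiplicity of $t$ in $v$.

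Let $u$ be the list $v$ followed by $\pm1,\pm2,\dots,\pm K$. It has $M=3m+2K$ entries, with sum zero. Apply Lemma \ref{lem:poly} to $u$. For $h>U$, the vector $\alpha^{(h)}$ contains every integer from $-K$ to $K$, so its decreasing rearrangement is admissible. The values of $Z$ for $h=U+1,\dots,U+M+1$ therefore determine the polynomial $R=\sum_\pi\sgn(\pi)R_\pi$ by interpolation. All these parameters are polynomial in $q$.

Consider a permutation $\pi$ all of whose cycles have sum zero. It has no fixed points. For each $t\in\{1,\dots,K\}$, at least one of $t$ and $-t$ occurs only once in $u$. Hence $\pi$ has $k\le K$ cycles of length two, and its number of cycles is at most
$$k+\frac{M-2k}3\le K+m.$$
Equality holds exactly when $\pi$ has $K$ cycles of length two and $m$ cycles of length three. There are $\prod_t(n_t+1)$ ways to choose the $K$ zero-sum pairs, and each choice leaves a copy of the list $v$. This can be split into zero-sum triples in $T$ ways, and each triple supports two cyclic orders. All these permutations have sign $(-1)^K$. By Lemma \ref{lem:poly},
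$$[h^{K+m}]\,R(h)=(-1)^K\,2^m\,T\prod_t(n_t+1).$$
Dividing by the known factors gives $\mathrm{pm}(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Both problems belong to $\SP$. Let $\alpha\in\mathbb Z^h$ be admissible. Take the first $h$ primes $p>8h$ in the residue class modulo $8$ required by Proposition \ref{prop:shift}. This class is odd, so the prime number theorem for arithmetic progressions shows that these primes are bounded by a polynomial in $h$.

For each of them, Propositions \ref{prop:rect} and \ref{prop:shift} give diagrams of polynomial size, of types (a) and (b) respectively, with $\mu_i-\mu_{i+1}\in\{0,1\}$. The number of standard tableaux of either diagram determines $Z(\alpha)$ modulo $p$. The product of the primes exceeds $2\,h!\ge2|Z(\alpha)|$, so the Chinese remainder theorem recovers $Z(\alpha)$. The theorem now follows from Proposition \ref{prop:hard}.
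\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The row lengths of $n^m\setminus\mu$ weakly increase, so its set of boxes is closed under coordinatewise minimum and maximum. It is thus a sublattice of $\mathbb Z^2$, and hence distributive. One can pass from a box to any larger box by moving down and then right within the diagram. So the cover relations join adjacent boxes, the Hasse diagram is planar, and the linear extensions are the standard tableaux. Theorem \ref{thm3}(a) completes the proof.
\end{proof}

\end{document}
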